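\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\AA{\mathbb A}
\def\GG{\mathbb G}
\def\LL{\mathbb L}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\F{\mathsf F}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fj{\mathfrak j}
\def\fo{\mathfrak o}
\def\fr{\mathfrak r}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

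\begin{document}

\title[Log-resolutions for Deligne polynomials]{Log-resolutions with asymptotically optimal numerical data for Deligne polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polynomial $f$ of degree $d$ in $n$ variables, in characteristic zero, whose leading form has an $s$-dimensional critical locus. Igusa's method would give the decay rate $(n-s)/d$ conjectured by Cluckers and Nguyen, at any fixed prime, if $f$ had a log-resolution whose non-trivial numerical data satisfy $\nu_i/N_i\ge (n-s)/d$. Nguyen (2021) pointed out that no such construction is known. We construct log-resolutions with $\nu_i/N_i\ge(1-o(1))(n-s)/d$ when $d\to\infty$ and $d\le n-s\le d^{1+o(1)}$. The constant $1$ is optimal. For all $n$ and all $d\ge7$ we obtain $\nu_i/N_i\ge 2(n-s)/(3d-2)$. We also show that every $f$ has a log-resolution with $\nu_i/N_i\ge\lct((f)+J_f^2)$, which settles a second problem raised by Nguyen. Bounds follow for exponential sums over every $p$-adic field and for the poles of $p$-adic and motivic zeta functions.
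\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field of characteristic zero and $f\in\F[x_1,\dots,x_n]$ has degree $d>1$. Write $f_d$ for its leading form, $J_f$ for its Jacobian ideal, and $s=s(f)$ for the dimension of the affine cone $\nabla f_d=0$. One calls $f$ a Deligne polynomial if $s=0$. For such polynomials over $\ZZ$, Deligne \cite{Del} proved square root cancellation in the exponential sums modulo large primes. For other moduli, Cluckers and Nguyen \cite{CN} predict the following.

\begin{conj}\label{conj}
If $f\in\ZZ[x_1,\dots,x_n]$ and $\varepsilon>0$, then for all $N\ge1$ and all $a$ prime to $N$,
\[
\Big|N^{-n}\sum_{x \bmod N}e^{2\pi i af(x)/N}\Big|\le C_{f,\varepsilon}\,N^{-\frac{n-s}{d}+\varepsilon}.
\]
\end{conj}

Nguyen \cite{Ng} proved this with the exponent $(n-s)/(2(d-1))$. Optimal estimates are available for non-rational singularities \cite{CMN}, and weighted homogeneous polynomials with isolated singularities are treated in \cite{NY}. The survey \cite{Cl} lists Conjecture \ref{conj} as open even for the powers of one prime and $s=0$.

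For a fixed prime, Igusa \cite{Ig} bounds the sums in terms of a log-resolution of $f$. The bound depends on the resolution, through the following quantity.

\begin{defn}\label{level}
A \emph{log-resolution of $f$ of level at least $\sigma$} is a proper birational morphism $\pi:Y\to\AA^n_\F$ from a smooth variety such that
\[
\dv(f\circ\pi)=\widetilde Z+\sum_i N_iE_i,\qquad K_{Y/\AA^n}=\sum_i(\nu_i-1)E_i,\qquad \nu_i\ge\sigma N_i\ \text{ for all } i.
\]
Here $\widetilde Z$ is a smooth divisor, possibly empty or disconnected, $N_i\ge0$, and $\widetilde Z+\sum E_i$ is reduced with simple normal crossings.
\end{defn}

For $\sigma\le1$, such a resolution exists as soon as $\sigma\le\lct(f)$. For $\sigma>1$ the resolution has to be chosen with care: repeatedly blowing up the intersection of $\widetilde Z$ with the last exceptional divisor drives the ratio $\nu/N$ down to $1$. The introduction of \cite{Ng} raises two problems. The first is to find a log-resolution of level at least $(n-s)/d$, and the second is to find one of level at least $\lct((f)+J_f^2)$. Both are weaker forms of the question whether some log-resolution computes the minimal exponent \cite[Remark 10.19]{CDM}, since the minimal exponent is at least each of these two numbers \cite{CN,CKM}.

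Our main result solves the first problem asymptotically in large degree.

\begin{thmA}
For each $0<\varepsilon<1$ there are $\delta>0$ and $d_0$, depending only on $\varepsilon$, with the following property. If $d\ge d_0$, $1\le\alpha\le d^{\delta}$ and $n-s\ge\alpha d$, then $f$ has a projective log-resolution of level at least $(1-\varepsilon)\alpha$.
\end{thmA}

Thus the level $(1-o(1))(n-s)/d$ is reached when $d\le n-s\le d^{1+o(1)}$. This range contains the threshold $n-s=2d$ at which Conjecture \ref{conj} would make the singular series converge. The level can not exceed $(n-s)/d$ in general, because $p$-adic sums of $x_1^d+\dots+x_{n-s}^d$ decay at exactly that rate.

We describe the idea of the proof. A functorial resolution respects vector fields, so it makes no superfluous blow-up along $\widetilde Z$ where some vector field moves the value of $f$. To produce vector fields, we slice $\AA^n$ into $k$-planes and make the family of slices toroidal. The difficulty is that the resulting fields may be tangent to the level sets of $f$. We avoid this by toroidalizing a universal family and pulling it back along \emph{perturbed} copies of $f$, whose error terms involve auxiliary variables. The fields then depend on the perturbed copies only. By moving the slice and the auxiliary variables together, we can change the gradient of $f$ along the slice while all the copies stay fixed, and this rules out the tangency. The size of the perturbation is controlled by a product inequality for arcs, proved in Section \ref{arcs}.

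The same inequality, combined with explicit vector fields built from the Hessian matrix, gives a smaller constant with no restriction on $n$.

\begin{thmB}
If $d\ge7$, then $f$ has a log-resolution of level at least $2(n-s)/(3d-2)$ which is an isomorphism outside the singular locus of $f=0$.
\end{thmB}

The second problem has a complete and short solution.

\begin{thmC}
There is a projective log-resolution of $f$, an isomorphism outside the singular locus of $f=0$, such that $((f)+J_f^2)\cO_Y=\cO_Y(-\sum N_iE_i)$. In particular $\nu_i/N_i\ge\lct_a((f)+J_f^2)$ for every $a\in\pi(E_i)$.
\end{thmC}

This explains \cite[Theorem B]{Ng} geometrically. Theorems A and B have the following consequences, in the notation of Subsection \ref{zeta}.

\begin{thmD}
Let $\sigma=(1-\varepsilon)\alpha$ under the hypotheses of Theorem A, or let $\sigma=2(n-s)/(3d-2)$ if $d\ge7$.
\begin{enumerate}
\item Suppose that $\F=L$ is a finite extension of $\QQ_p$, for any prime $p$, and let $\Phi$ be a Schwartz--Bruhat function on $L^n$. For additive characters $\psi$ of conductor $m\ge1$,
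\[
|E_f(\Phi,\psi)|\le c_{f,\Phi}\,m^{n-1}q_L^{-m\sigma}.
\]
Every pole of $\mathcal Z_\chi(f,\Phi,z)$ with $\Re z>-\sigma$ has $\Re z=-1$. So the strong monodromy conjecture holds in this half-plane.
\item For any $\F$, the series $(1-\LL^{-1}T)\mathcal Z_{\rm mot}(f,T)$ is a polynomial over $\widehat{\mathcal M}_\F$ in $T$ and in finitely many series $(1-\LL^{-a}T^b)^{-1}$ with $a,b\geq 1$ and $a/b\ge\sigma$.
\end{enumerate}
\end{thmD}

\begin{rem}
We do not reach the exact level $(n-s)/d$, and we do not prove Conjecture \ref{conj}. The constant in Theorem D is not claimed to be uniform in $p$. In \cite{Ng}, log-resolutions are projective and are isomorphisms over $f\ne0$. We only assert the first property in Theorem A and the second in Theorem B. Igusa's method needs neither.
\end{rem}

\section{Preliminaries}

Varieties are integral and separated. Derivations are $\F$-linear, and $a_+=\max(a,0)$.

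\subsection{Exponential sums and Igusa local zeta functions}\label{zeta}
Let $L$ be a $p$-adic field with uniformizer $\varpi$ and with $q_L$ elements in its residue field. The conductor of a non-trivial additive character $\psi$ is the least $m$ with $\psi(\varpi^m\cO_L)=1$. For a Schwartz--Bruhat function $\Phi$ and a character $\chi$ of $\cO_L^\times$, put
\[
E_f(\Phi,\psi)=\int_{L^n}\Phi\,\psi(f)\,|dx|,\qquad
\mathcal Z_\chi(f,\Phi,z)=\int_{L^n}\Phi\,\chi(f\varpi^{-\ord f})\,|f|^z\,|dx|.
\]
We denote by $\widehat{\mathcal M}_\F$ the completed Grothendieck ring of varieties and by $\LL$ the class of $\AA^1$. The coefficient of $T^m$ in $\mathcal Z_{\rm mot}(f,T)$ is the motivic measure of the set of arcs along which $f$ has order $m$, see \cite{DL}.

\subsection{Log-resolutions and vector fields}
We use two general theorems.

\begin{thm}[Temkin {\cite[Theorem 1.1.11]{Te}}]\label{temkin}
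Let $W$ be a reduced noetherian quasi-excellent $\QQ$-scheme and $\fb$ an ideal with nowhere dense zero set. There is a sequence of blow-ups $Y\to W$, an isomorphism outside $W_{\rm sing}\cup V(\fb)$, such that $Y$ is regular and $\fb\cO_Y$ defines a divisor with simple normal crossings support. The construction commutes with pull-back along regular morphisms.
\end{thm}

We call $Y$ the principalization of $\fb$.

\begin{thm}[Abramovich--Denef--Karu {\cite[Theorem 1.1]{ADK}}]\label{adk}
Let $Q\to P$ be a dominant morphism of $\F$-varieties and $\Sigma\subsetneq Q$ a closed subset. There are proper birational morphisms $Q'\to Q$ and $P'\to P$ from smooth quasi-projective varieties, and simple normal crossings divisors $\partial Q'$ and $\partial P'$, such that the induced map $\phi:(Q',\partial Q')\to(P',\partial P')$ is a toroidal morphism. The preimage of $\Sigma$ lies in $\partial Q'$, and $Q'\setminus\partial Q'\to Q$ is an open immersion.
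\end{thm}

A dominant toroidal morphism is log smooth in characteristic zero. Hence
\begin{equation}\label{surj}
T_{Q'}(-\log\partial Q')\longrightarrow\phi^*T_{P'}(-\log\partial P')
\end{equation}
is a surjection of vector bundles.

All our resolutions come from the next lemma. Its first step, the lifting of vector fields to a functorial resolution, is well known; compare \cite[Section 4]{GKK}.

\begin{lem}\label{lift}
Let $W$ be a variety, $f\neq0$ a regular function, $\fa$ an ideal containing $f$, and $\fc$ an invertible ideal. Suppose that locally on $W$ there are derivations $\xi_1,\dots,\xi_a$ of $\cO_W$ which preserve $\fa$ and $\fc$, and such that
\[
\fa=(f,\xi_1f,\dots,\xi_af).
\]
Let $Y$ be the principalization of $\fa\fc$, let $E$ be the reduced divisor of $\fa\fc\cO_Y$, and write $\fa\cO_Y=\cO_Y(-A)$. Then $\dv(f)=A+\widetilde Z$ on $Y$, where $\widetilde Z$ is smooth and $\widetilde Z+E$ is reduced with simple normal crossings.
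\end{lem}

\begin{proof}
We may assume that $W=\Spec R$. Let $\xi$ be one of the $\xi_i$. The ring $R[[\epsilon]]$ is excellent and $R\to R[[\epsilon]]$ is regular, so $Y\otimes_RR[[\epsilon]]$ is the principalization of $\fa\fc R[[\epsilon]]$. The automorphism $\exp(\epsilon\xi)$ preserves this ideal, and therefore lifts. Reducing modulo $\epsilon^2$ shows that $\xi$ is regular on $Y$. It preserves $\fa\fc\cO_Y$, so it is tangent to each component of $E$.

Locally write $\fa\cO_Y=(w)$ and $f=wg$. At a zero of $g$, some $\xi f$ generates $(w)$, so $\xi g=\xi f/w-g\,\xi w/w$ is a unit. As $\xi$ is tangent to the components of $E$ through that point, their equations together with $g$ are part of a regular system of parameters.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $W=\AA^n$, $\fc=(1)$ and $\fa=(f)+J_f^2$. The fields $(\partial_if)\partial_j$, familiar from the theory of finite determinacy, preserve $\fa$. Applied to $f$ they give generators of $J_f^2$. So Lemma \ref{lift} applies. The last assertion is the formula for $\lct_a(\fa)$ on $Y$.
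\end{proof}

\section{A product inequality for arcs}\label{arcs}

Let $\kappa/\F$ be a finitely generated field extension and $\cO=\kappa[[t]]$. A transcendence basis of $\kappa$ gives commuting derivations $\partial_1,\partial_2,\dots$, which act on $\cO$ coefficientwise. For $\gamma\in\cO^{n'}$ put $d\gamma=(\partial_j\gamma_i)_{i,j}$. Let
\[
\lambda_1(\gamma)\le\lambda_2(\gamma)\le\cdots
\]
be the $t$-orders of the elementary divisors of $d\gamma$, with $\lambda_i=\infty$ when $i$ exceeds the rank.

Let $E$ be a prime divisor on a normal variety and let $e\ge1$. Write $\widehat\cO_E=\F(E)[[z]]$ and $\kappa=\F(E)(u)$. The substitution $z\mapsto ut^e$ embeds $\cO_E$ in $\kappa[[t]]$. We call this embedding the generic arc of order $e$ along $E$.

\begin{lem}\label{sum}
Let $\gamma$ be the image under this embedding of algebraically independent elements $b_1,\dots,b_{n'}\in\cO_E$. Suppose that $\ord_t$ restricts on $\F(b)$ to $c\ord_{E'}$, where $c>0$ and $E'$ is a divisor over $\Spec\F[b]$ with log discrepancy $\nu$. Then $\sum_{i\le n'}\lambda_i(\gamma)=c\nu$.
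\end{lem}

\begin{proof}
Take \'etale coordinates $z_1,\dots,z_{n'}$ at the generic point of $E'=\{z_1=0\}$. By the chain rule, $d\gamma$ is the product of two matrices over $\cO$. The first is the logarithmic Jacobian matrix of $b$ with respect to $z$, whose determinant has order $c\nu$. The second has rows $dz_1/z_1,dz_2,\dots,dz_{n'}$.

The leading coefficients of $z_2,\dots,z_{n'}$ are algebraically independent elements of $\F(E)$, and that of $z_1$ is transcendental over $\F(E)$. So the second matrix has rank $n'$ modulo $t$.
\end{proof}

The next proposition bounds a product of the $\lambda_i$ from below. Unlike the usual lower bounds for their sum, it loses little when the equations depend on some parameters. It is in the spirit of the inequality between multiplicity and log canonical threshold of de Fernex, Ein and Musta\c t\u a \cite{dFEM}, and the count of monomials is that of the determinant method \cite{BP}.

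\begin{prop}\label{product}
Let $\gamma\in\cO^{n'}$, $\beta\in\cO^\mu$ and $m,D\ge1$. Let $G_j(x,z)$ be finitely many polynomials over $\F$ with $G_j(\gamma,\beta)\equiv0\bmod t^m$. Suppose that the polynomials $G_j(x,\beta(0))\in\kappa[x]$ have degree at most $D$, and that their parts of degree $D$ define a cone of dimension at most $s'<n'$. Then
\[
\prod_{i=1}^{n'-s'}\min\big(\lambda_{i+s'+\mu}(\gamma),\,m\big)\ \ge\ (m/D)^{n'-s'}.
\]
\end{prop}

\begin{proof}
Put $l=n'-s'$. Make a general $\F$-linear change of the $x_i$, and replace the $G_j$ by $l$ general $\F$-linear combinations. Then the degree $D$ parts above and $x_{l+1},\dots,x_{n'}$ form a homogeneous system of parameters of colength $D^l$. By induction on the degree and on $c$, there are $D^l$ polynomials $e_a$ which, for every $c\geq 1$, generate $(\cO/t^c)[x]$ as a module over
\[
\cO[G_1(x,\beta),\dots,G_l(x,\beta),x_{l+1},\dots,x_{n'}].
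\]

Let $\mathcal D\subset\bigoplus_j\cO\partial_j$ consist of the derivations which kill $\gamma_{l+1},\dots,\gamma_{n'}$ and the entries of $\beta$. It is a direct summand of corank at most $s'+\mu$ and is closed under brackets. After renumbering, it has a basis $\delta_i=\partial_i+\sum_{j>q}c_{ij}\partial_j$, $1\le i\le q$. The brackets $[\delta_i,\delta_{i'}]$ lie in $\mathcal D$ and involve only the $\partial_j$ with $j>q$, so they vanish. Hence
\[
\tau:\cO\to\cO[[u_1,\dots,u_q]],\qquad \tau(h)=\sum_I\delta^I(h)\,u^I/I!
\]
is a homomorphism of $\F[[t]]$-algebras. It fixes $\beta$ and $\gamma_{l+1},\dots,\gamma_{n'}$.

Take new variables $u'_1,\dots,u'_l$ and define a homomorphism of $\cO$-algebras
\[
\varphi:\cO[x]\to\cO[[u,u']],\qquad
x_i\mapsto\tau(\gamma_i)+t^mu_i'\ \ (i\le l),\qquad x_i\mapsto\gamma_i\ \ (i>l).
\]
Then $\varphi(G_j(x,\beta))\equiv\tau(G_j(\gamma,\beta))\equiv0\bmod t^m$. Let $h(c)$ be the length of the image of $\varphi$ modulo $t^c$. This image is spanned over $\cO$ by the elements $\varphi(G^Ie_a)$, so
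\begin{equation}\label{upper}
h(c)\le D^l\sum_{I\in\NN^l}(c-m|I|)_+ .
\end{equation}

Let $\lambda'_1\le\dots\le\lambda'_l\le m$ be the orders of the elementary divisors of the linear part of $(\varphi(x_1),\dots,\varphi(x_l))$. For any matrix over $\cO$, the number of elementary divisors of order less than $c$ is the minimal number of generators of its column span modulo $t^c$. Deleting a column lowers this number by at most one. Restricting $d\gamma$ to $\mathcal D$ amounts to deleting at most $s'+\mu$ columns, and it makes the last $s'$ rows zero. Therefore
\begin{equation}\label{interlace}
\lambda'_i\le\min(\lambda_{i+s'+\mu}(\gamma),m).
\end{equation}

Choose $\cO$-linear combinations $w_1,\dots,w_l$ of the $x_i-\gamma_i$ such that $\varphi(w_i)=t^{\lambda_i'}L_i+(\text{terms of degree}\ge2)$, where the $L_i$ are part of a basis of the linear forms in $u,u'$. Filter the image of $\varphi$ modulo $t^c$ by the order in $u,u'$. The associated graded module contains all $t^{\lambda'\cdot I}L^I$, so
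\begin{equation}\label{lower}
h(c)\ge\sum_{I\in\NN^l}(c-\lambda'\cdot I)_+ .
\end{equation}
Since $h(c)$ is finite, all $\lambda_i'$ are positive. As $c\to\infty$, the last sum is asymptotic to $c^{l+1}/((l+1)!\prod\lambda_i')$. Comparing \eqref{upper} with \eqref{lower} gives $\prod\lambda'_i\ge(m/D)^l$, and \eqref{interlace} finishes the proof.
\end{proof}

\section{Log-resolutions when the degree is large}

Fix integers $k\ge1$ and $2\le\ell\le d-1$. Put
\[
M=\#\{I\in\NN^k:|I|<\ell\},\qquad \mu=M+k,\qquad n_0=n-s-k-2\mu .
\]

\begin{prop}\label{main}
If $n_0>0$, then $f$ has a projective log-resolution of level at least $\big((\ell+2)\theta+6/k\big)^{-1}$, where
\[
\theta=\frac{(d-1)^{1+\mu/n_0}}{(\ell-1)\,n_0}+\frac1{n_0}.
\]
\end{prop}

The proof occupies Subsections \ref{slices}--\ref{data}.

\subsection{Choice of the slices}\label{slices}

\begin{lem}\label{generic}
There are linear coordinates $(y,b)=(y_1,\dots,y_k,b_1,\dots,b_{n-k})$ on $X=\AA^n_\F$ with the following property. For every non-zero form $a$ in $k$ variables of degree $i<\ell$, over any extension of $\F$, the cone
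\[
\{b:\ \nabla_b\,(a(\partial_y)f_d)(0,b)=0\}
\]
has dimension at most $s+\mu$.
\end{lem}

\begin{proof}
For $w=(w_1,\dots,w_k)\in(\AA^n)^k$, let $\partial_w$ be the tuple of directional derivatives. Fix $a$, and consider the cone of pairs $(x,w)$ with $\nabla(a(\partial_w)f_d)(x)=0$. Choose $c$ with $a(c)\ne0$. On the subspace $w_j=c_jx$, which has codimension $nk$, Euler's identity turns the equations into $\nabla f_d(x)=0$. So the cone has dimension at most $nk+s$.

Now let $a$ vary in its projective space, of dimension less than $M$. It follows that for general $w$, and for all $a$, the equations $\nabla(a(\partial_w)f_d)=0$ define a cone of dimension at most $s+M$. Take such a $w$ over $\F$, and coordinates with $\partial_{y_j}=\partial_{w_j}$. Setting $y=0$ and dropping the $k$ equations given by the derivatives in $y$ raises the dimension by at most $k$.
\end{proof}

Put $B=\Spec\F[b]$ and consider the $M\times(n-k)$ matrix
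\[
\mathcal J=\big(\partial_{b_j}\partial_y^If\big)_{|I|<\ell,\ j}.
\]
For a row vector $a=(a_I)$, let $G_j(b;y,a)$ be the entries of $a\mathcal J$. Give $y$ and $a\neq0$ values in a field, and let $i$ be the least $|I|$ with $a_I\ne0$. Lemma \ref{generic} then says:
\begin{equation}\label{leading}
\parbox{0.82\textwidth}{the $G_j$ have degree at most $d-1-i$ in $b$, and their parts of that degree define a cone of dimension at most $s+\mu$.}
\end{equation}
In particular, the locus in $X$ where $\mathcal J$ has rank less than $M$ has dimension at most $s+2\mu$. The closure $\Sigma$ of its image in $B$ has codimension at least $n_0$.

\subsection{A divisor on the space of slices}

\begin{lem}\label{radius}
There are a projective birational morphism $B'\to B$ with $B'$ smooth, a simple normal crossings divisor $\Delta=\sum B_i$ containing its exceptional locus, and an effective divisor $R=\sum R_iB_i$, such that:
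\begin{enumerate}
\item for every discrete valuation $v$ of an extension of $\F(X)$ which has a centre on $X$, all $M$ elementary divisors of $\mathcal J$ have value at most $(\ell-1)v(R)$;
\item $R_i\le\theta\,\nu(B_i)$, where $\nu(B_i)$ is the log discrepancy of $B_i$ over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_1\to X$ be the blow-up of the product of the ideals of $M$-minors and of $(M-1)$-minors of $\mathcal J$. The quotient of these two ideals defines an effective Cartier divisor $S$ on $X_1$ lying over $\Sigma$. The largest value of an elementary divisor of $\mathcal J$ is $v(S)$.

By flattening \cite[I, 5.2.2]{RG}, there is a blow-up $B'\to B$ over which the strict transform of $X_1$ is flat. This persists under further blow-ups. So we may take $B'$ smooth, with $\Delta$ as in the statement and containing the preimage of $\Sigma$. Let $X'$ be the normalization of the strict transform. It is proper over $X$, and its fibres over $B'$ have dimension at most $k$. Hence each component $E$ of $S$ on $X'$ dominates some $B_i$.

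Let $R_i\ge0$ be the least integer with $(\ell-1)R_i\ord_E(B_i)\ge\ord_E(S)$ for all such $E$ over $B_i$. Then $(\ell-1)R\ge S$ on the normal variety $X'$, which proves (1).

Let $E$ lie over $B_i$, and put $m=\ord_E(S)$ and $c=\ord_E(B_i)$. Take the generic arc of order $1$ along $E$, and let $\gamma$ be the image of $b$. There is a row vector $a\in\cO^M$ with $a(0)\ne0$ and $a\mathcal J\equiv0\bmod t^m$. By \eqref{leading}, Proposition \ref{product} applies with $\beta=(y,a)$, $n'=n-k$, $s'=s+\mu$ and some $D\le d-1$. Here $n'-s'=n_0+\mu$, and the last $\mu$ factors of the product equal $m$. So the product of $n_0$ of the numbers $\lambda_1(\gamma),\dots,\lambda_{n'}(\gamma)$ is at least $m^{n_0}(d-1)^{-n_0-\mu}$. By Lemma \ref{sum} and the inequality of arithmetic and geometric means,
\[
c\,\nu(B_i)\ge n_0\,m\,(d-1)^{-1-\mu/n_0}.
\]
Thus $R_i\le(\theta-1/n_0)\nu(B_i)+1$. If $R_i>0$, then $B_i$ lies over $\Sigma$, so $\nu(B_i)\ge n_0$. This proves (2).
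\end{proof}

The sheaf $\cO_{B'}(-R)$ need not be globally generated. This is why we shall use several perturbed copies of $f$. As $B'$ is projective over an affine variety, there is an invertible fractional ideal $\mathfrak q$ such that $\mathfrak q$ and $\mathfrak q(-R)$ are generated by finitely many non-zero global sections $q_j$ and $p_m$ respectively. Put
\[
r_{jm}=p_m/q_j\in\F(B),\qquad \fr_j=\sum_m r_{jm}\cO_{B'}.
\]
Let $r$ be an equation of $R$ near a point of $B'$. Near that point:
\begin{equation}\label{minmax}
\parbox{0.82\textwidth}{each $\fr_j$ is generated by one of the $r_{jm}$ and contains $r$, and $\fr_j=(r)$ for at least one $j$.}
\end{equation}

\subsection{Perturbed slices and the resolution}
Introduce variables $h_{jmI}$ for all $j,m$ and all $I\in\NN^k$ with $|I|\le d$. Let $\AA_h$ be the affine space with these coordinates, and put
\[
\widetilde X=X\times\AA_h,\qquad W_0=\AA^k_y\times B'\times\AA_h.
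\]
These varieties have the same function field. We shall resolve $f$ on $\widetilde X$. Define polynomials in $U=(U_1,\dots,U_k)$ with coefficients in $\F(\widetilde X)$ by
\[
g_j(U)=f(U,b)+\sum_{m}\sum_{|I|\le d}r_{jm}^{(\ell-|I|)_+}\,h_{jmI}\,(U-y)^I .
\]
Derivations of $\F(\widetilde X)$ act on such polynomials coefficientwise. By \eqref{minmax}, the polynomials $\partial g_j/\partial h_{jmI}$ generate the $\cO_{W_0}$-module
\[
\cN_j=\bigoplus_{|I|\le d}\fr_j^{(\ell-|I|)_+}\cO_{W_0}\cdot(U-y)^I .
\]
Different $g_j$ involve different variables $h$. So if $A$ is a ring between a local ring of $W_0$ and $\F(\widetilde X)$, then:
\begin{equation}\label{absorb}
\parbox{0.82\textwidth}{a derivation which sends each $g_j$ into $A\cN_j$ can be made to kill every $g_j$ by adding an $A$-linear combination of the $\partial/\partial h_{jmI}$.}
\end{equation}
Since $r$ is regular and lies in $\fr_j$, we have $r\,\partial g_j/\partial y_a\in\cN_j$. By \eqref{absorb}, there are, locally on $W_0$, regular derivations $\vartheta_1,\dots,\vartheta_k$ which kill $\F(B)$ and all $g_j$, and satisfy $\vartheta_a(y_{a'})=r\delta_{aa'}$.

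Let $P$ be the projective closure of the affine space of all tuples $(g_j)_j$ of polynomials in $U$ of degree at most $d$. Put $Q=P\times\AA^k_y$. Our polynomials define a dominant rational map $W_0\dashrightarrow Q$, so $\F(Q)\subset\F(\widetilde X)$. Apply Theorem \ref{adk} to $Q\to P$ and to the union of the zeros and poles of the rational functions $g_j(y)$. Let $\Lambda$ be the kernel of \eqref{surj}. A local section $\xi$ of $\Lambda$ kills $\F(P)$, so it is determined by the regular functions $\xi_a=\xi(y_a)$. It is logarithmic, so
\begin{equation}\label{logg}
\sum_a\xi_a\,\frac{\partial g_j}{\partial U_a}(y)\ \in\ g_j(y)\,\cO_{Q'}.
\end{equation}

Let $W_1\subset W_0\times Q'$ be the closure of the graph of $W_0\dashrightarrow Q'$. It is projective and birational over $W_0$. For a local section $\xi$ of $\Lambda$, put
\[
\tilde\xi=\sum_a\xi_a\vartheta_a,\qquad f_\xi=\sum_a\xi_a\,\frac{\partial f}{\partial y_a}.
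\]
The derivation $\tilde\xi$ maps $\cO_{W_0}$ into $\cO_{W_1}$, and it restricts to $r\xi$ on $\cO_{Q'}$. It is therefore regular on $W_1$. Moreover $\tilde\xi r=0$ and $\tilde\xi f=rf_\xi$. For an index $j$ with $\fr_j=(r)$ we have
\[
g_j(y)\equiv f\bmod r^\ell,\qquad \frac{\partial g_j}{\partial U_a}(y)\equiv\frac{\partial f}{\partial y_a}\bmod r^{\ell-1}.
\]
With \eqref{logg}, this shows that $\tilde\xi f$ lies in the ideal $\fo=(f,r^\ell)$. So $\tilde\xi$ preserves $\fo$, and it lifts to the blow-up $W$ of $W_1$ along $\fo$.

On $W$ the ideal $\fo$ is invertible. Define ideals $\fj$ and $\fa$ by
\[
\fo\,\fj=(f)+(rf_\xi:\xi\in\Lambda),\qquad \fa=(f)+\fo\,\fj^2 .
\]
The derivations $u\tilde\xi$ with $u\in\fj$ preserve $\fa$, and $\fa$ is generated by $f$ and the elements $u\tilde\xi f$. Let $\Delta'\geq\Delta$ be a divisor on $B'$ containing the poles of all $r_{jm}$. Let $\fc$ be the product of $\fo$ and the ideals of the pull-backs of $\Delta'$ and $\partial Q'$. Every $\tilde\xi$ preserves $\fc$, and $W\setminus V(\fc)\to\widetilde X$ is an open immersion.

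Lemma \ref{lift} now gives a projective birational morphism $\widetilde Y\to\widetilde X$. It is an open immersion outside the divisor $\sum E_i$ of $\fa\fc$. We have $\dv(f)=\widetilde Z+\sum N_iE_i$ with the smoothness and normal crossings required in Definition \ref{level}, and $N_i=\ord_{E_i}(\fa)$.

\subsection{The numerical data}\label{data}
Fix $E_i$, and write $v=\ord_{E_i}$ and $N=v(\fa)$. Let $\nu$ be the log discrepancy of $E_i$ over $\widetilde X$ and let $\cO_v$ be its local ring. All local objects are taken at the centres of $v$. The pull-back of $\Delta$ to $W_0$ has simple normal crossings, so $\nu\ge\sum_{i'}\nu(B_{i'})v(B_{i'})$. By Lemma \ref{radius}(2),
\begin{equation}\label{vr}
v(r)\le\theta\nu .
\end{equation}

\begin{lem}\label{key}
Some section $\xi$ of $\Lambda$ satisfies $v(f_\xi)\le\ell\,v(r)+3\nu/k$.
\end{lem}

\begin{proof}
Let $\Theta$ be the free $\cO_v$-module on the coordinate vector fields of $\widetilde X$. Let $\Theta_v$ be the stalk of $T_{\widetilde Y}(-\log E_i)$ at the generic point of $E_i$. It is a submodule of $\Theta$ of colength $\nu$, and its elements do not decrease $v$. We construct two lattices in $\cO_v^k$.

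\emph{Motion along the slice.} The $\vartheta_a$ lie in $\Theta$, so
\[
L=\Big\{c\in\cO_v^k:\ \sum c_a\vartheta_a\in\Theta_v\Big\}
\]
has colength at most $\nu$. For $c\in L$, the restriction of $\sum c_a\vartheta_a$ to $\cO_{Q'}$ is a logarithmic derivation with values in $\cO_v$, and it kills $\F(P)$. Since \eqref{surj} is surjective, this restriction belongs to $\Lambda\otimes\cO_v$. Evaluating it on $y$, we find:
\begin{equation}\label{span}
\text{for $c\in L$, the vector $rc$ is an $\cO_v$-linear combination of vectors $(\xi_a)_a$, $\xi\in\Lambda$.}
\end{equation}

\emph{Motion of the slice.} By Lemma \ref{radius}(1), the image of $\mathcal J$ over $\cO_v$ contains $r^{\ell-1}\cO_v^M$. So there is a linear map $c\mapsto\zeta_c$ from $\cO_v^k$ to $\bigoplus_j\cO_v\partial_{b_j}$ with
\[
\zeta_c\Big(\frac{\partial f}{\partial y_a}\Big)=r^{\ell-1}c_a,\qquad
\zeta_c(\partial_y^If)=0\quad\text{if }|I|<\ell,\ |I|\ne1 .
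\]
Expanding $f(U,b)$ around $U=y$ and using $r\in\fr_j$, we get $\zeta_c(f(U,b))\in\cO_v\cN_j$ for every $j$.

Let $L_1$ consist of those $c$ for which $\zeta_c$ lies in the projection of $\Theta_v$ to $\bigoplus_j\cO_v\partial_{b_j}$. It has colength at most $\nu$. For $c\in L_1$, the derivation $\zeta_c$ does not decrease $v$ on $\F(B)$. Hence $\zeta_c(r_{jm})\in r_{jm}\cO_v$, and $\zeta_c(g_j)\in\cO_v\cN_j$.

Apply \eqref{absorb} to a basis of $L_1$. We obtain a linear map $c\mapsto\eta_c$ from $L_1$ to $\Theta$ such that $\eta_c$ kills every $g_j$ and agrees with $\zeta_c$ on $\F(X)$. In particular $\eta_c$ kills $y$, and therefore all of $\F(Q)$. The lattice
\[
L'=\{c\in L_1:\ \eta_c\in\Theta_v\}
\]
has colength at most $2\nu$ in $\cO_v^k$.

\emph{Pairing the two motions.} Put $\omega=\min_{\xi\in\Lambda}v(f_\xi)$. Let $c'\in L'$. The $\xi_a$ lie in $\F(Q)$, so
\[
\eta_{c'}(f_\xi)=r^{\ell-1}\sum_a\xi_ac'_a .
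\]
The left side has value at least $\omega$. By \eqref{span}, we get $v(r^\ell\sum_a c_ac_a')\ge\omega$ for all $c\in L$ and $c'\in L'$. In bases of $L$ and $L'$, the determinant of the $k\times k$ matrix of the standard pairing has value at most $3\nu$. So some entry has value at most $3\nu/k$, and $\omega\le\ell v(r)+3\nu/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
If $v(f)\le\ell v(r)$, then $N\le\ell v(r)$. Otherwise $v(\fo)=\ell v(r)$, and Lemma \ref{key} gives $v(\fj)\le v(r)+3\nu/k$, while $N\le v(\fo)+2v(\fj)$. In both cases \eqref{vr} yields
\[
N\le(\ell+2)v(r)+6\nu/k\le\big((\ell+2)\theta+6/k\big)\nu .
\]

It remains to remove the auxiliary variables. Let $Y$ be the fibre of $\widetilde Y$ over a general $\F$-point of $\AA_h$. By generic smoothness, $Y$ is smooth and meets all strata of $\widetilde Z+\sum E_i$ transversally. The complement of $\sum E_i$ is dense in $Y$ and is an open subset of $X$. So $Y\to X$ is projective and birational. Both $\dv(f)$ and the relative canonical divisor are obtained by restriction from $\widetilde Y$, so the numerical data of $Y$ are among those of $\widetilde Y$.
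\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $\ell\geq 2$ with
\[
\frac{\ell+2}{\ell-1}+\frac6\ell<\frac1{1-\varepsilon},
\]
and put $\delta=1/\ell$ and $k=\lceil\ell\alpha\rceil$. The following estimates are uniform in $f$, $n$ and $\alpha$ as $d\to\infty$. We have $\mu\le2(k+1)^{\ell-1}=O_\ell(d^{1-1/\ell})$. Hence $n_0\ge\alpha d-3\mu=(1-o(1))\alpha d$ and $(d-1)^{\mu/n_0}=1+o(1)$. It follows that
\[
(\ell+2)\theta+\frac6k\le\frac1\alpha\Big(\frac{\ell+2}{\ell-1}+\frac6\ell+o(1)\Big).
\]
For large $d$ this is at most $1/((1-\varepsilon)\alpha)$, and Proposition \ref{main} applies.
\end{proof}

\section{Log-resolutions for an arbitrary number of variables}

Modulo $p^{3a}$, a polynomial is quadratic on each residue class modulo $p^a$. This is a classical device for exponential sums to cube-full moduli, see \cite{HB}. We give it a geometric form, in which the radius $p^a$ becomes a variable $r$. The variable is then removed by a $\GG_m$-quotient, as in W\l odarczyk's birational cobordisms \cite{Wl}.

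Let $S=V((f)+J_f)$. In this section $X\subset\AA^n$ is the affine open set obtained by removing the fibres of $f$ over its non-zero critical values, so $S$ is the critical locus of $f$ on $X$. A resolution over $X$ which is an isomorphism outside $S$ extends to $\AA^n$ by gluing. Let $H$ be the Hessian matrix of $f$.

\subsection{Vector fields attached to the Hessian}
Blow up $X\times\AA^1_r$ along the ideal of maximal minors of the matrix $(H\mid rI_n)$. On the blow-up, the columns of this matrix generate a locally free sheaf of rank $n$. In its total space, take the closure of the section $r^{-1}\nabla f$ over $r\ne0$, and remove the zero section. Call the resulting variety $T$.

Explicitly, let $C$ run over the $n\times n$ submatrices of $(H\mid rI_n)$ with $\det C\ne0$. Let $A_C$ be the $\cO(X)[r]$-algebra generated by the entries of
\[
C^{-1}H,\qquad rC^{-1},\qquad z=r^{-1}C^{-1}\nabla f .
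\]
Then $T$ is covered by the open sets $T_{C,i}=\Spec A_C[z_i^{-1}]$. The subset $r\ne0$ is $(X\setminus S)\times\GG_m$, and the divisor $r=0$ lies over $S$. The grading by powers of $r$ gives an action of $\GG_m$ on $T$. Each $z_i$ is homogeneous of degree $-1$ or $-2$.

Consider the derivation $\xi=r^2\sum_j(C^{-1})_{ij}\,\partial/\partial x_j$. It maps $\cO(X)[r]$ into $rA_C$. Hence $C^{-1}\xi(C)$ and $C^{-1}\xi(H)$ have entries in $A_C$. Also $\xi(\partial f/\partial x_l)=r^2(C^{-1}H)_{il}\in r^2A_C$. Using $\xi(C^{-1})=-C^{-1}\xi(C)C^{-1}$, we see that $\xi$ preserves $A_C$. Finally,
\[
\xi r=0,\qquad \xi f=r^3z_i .
\]
So Lemma \ref{lift} applies on $T$ with $\fa=(f,r^3)$ and $\fc=(r)$. Let $T'\to T$ be the principalization. The action of $\GG_m$ lifts to $T'$ by functoriality.

\subsection{The quotient}
Let $\iota=-1\in\GG_m$. Its fixed locus in $T'$ is smooth and lies in $r=0$. Let $T''$ be the blow-up of this locus. The geometric components of $\dv(rf)$ are $\GG_m$-stable. At a fixed point of $\iota$ we may therefore choose coordinates which are eigenfunctions of $\iota$ and which include equations of these components. The fixed locus is cut out by the odd coordinates. So on $T''$, near a fixed point, $\iota$ changes the sign of just one coordinate. Hence $T''/\iota$ is smooth, and the image of $\dv(rf)$ has simple normal crossings support.

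Over $T_{C,i}$, one of $z_i$, $z_i^2$ is a unit of degree $-2$. So this part of $T''/\iota$ is a trivial torsor under $\GG_m/\iota$ over a smooth variety. These varieties glue to a smooth integral scheme $Y$ of finite type. The morphism $\pi:Y\to X$ is an isomorphism outside $S$.

\begin{lem}\label{proper}
The morphism $\pi$ is proper.
\end{lem}

\begin{proof}
Let $v$ be a valuation of $\F(X)$ with a centre on $X$. We must show that it has exactly one centre on $Y$. Extend $v$ to an algebraic closure $\Omega$, with valuation ring $V$. The map $T''\to Y$ is a finite map followed by a locally trivial torsor, and $T''\to T$ is proper. So the centres on $Y$ come from those $r\in\Omega^\times$ for which $(x,r)$ extends to a $V$-point of $T$, and the centre depends only on $v(r)$.

The condition on $r$ is that $r\in V$ and that $r^{-1}\nabla f$ be a primitive vector of the lattice $HV^n+rV^n$. Write $H=P\operatorname{diag}(h_i)P'$ with $P,P'\in GL_n(V)$, and write $P^{-1}\nabla f=(g_i)$. Then primitivity means that
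\[
\min_i\big(v(g_i)-v(r)-\min(v(h_i),v(r))\big)=0 .
\]
The left side is strictly decreasing in $v(r)$. It vanishes exactly when $v(r)$ equals
\begin{equation}\label{rho}
\rho(v)=\min_{i:\,g_i\neq0}\max\big(v(g_i)-v(h_i),\ v(g_i)/2\big)\ \ge0 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E$ be a component of $\pi^{-1}(S)$, with numerical data $(\nu,N)$. Put $\rho=\rho(\ord_E)$, a positive element of $\frac12\ZZ$. Let $E''$ be the divisor of $T''$ above $E$, and let $e\in\{1,2\}$ be its ramification index. The computation in Lemma \ref{proper}, made in the local ring of $E''$, gives $\ord_{E''}(r)=e\rho$.

By Lemma \ref{lift}, $\ord_{E''}(f)\le3\ord_{E''}(r)$ unless $E''$ is exceptional over $T'$. In the latter case $e=2$, and the smooth divisor $\widetilde Z$ contributes at most $1$ more. Thus
\begin{equation}\label{Nbound}
N\le3\rho+\tfrac12 .
\end{equation}

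Let $\gamma$ be the image of $x$ under the generic arc of order $2$ along $E$, and put $a=2\rho$. By the definition of $\rho$,
\[
\nabla f(\gamma)\in t^aH(\gamma)\cO^n+t^{2a}\cO^n .
\]
By Taylor's formula there is $\gamma'\equiv\gamma\bmod t^a$ with $\nabla f(\gamma')\equiv0\bmod t^{2a}$. Put $D=d-1$ and
\[
u_i=\frac{D}{2a}\min(\lambda_i(\gamma'),2a)\qquad(s<i\le n).
\]
Proposition \ref{product} with $\mu=0$ says that $\prod u_i\ge1$. Since $D\ge6$, we have $D/2\ge1+\log D$, and so $\min(u,D/2)\ge1+\log u$ for $0<u\le D$. The matrices $d\gamma$ and $d\gamma'$ agree modulo $t^a$. Lemma \ref{sum} therefore gives
\[
2\nu\ \ge\ \sum_{s<i\le n}\min(\lambda_i(\gamma'),a)\ =\ \frac{2a}{D}\sum_{s<i\le n}\min(u_i,D/2)\ \ge\ \frac{4\rho\,(n-s)}{D}.
\]
We also have $\nu\ge n-s$, because $\dim S\le s$. With \eqref{Nbound}, this yields
\[
N\le\frac{3D+1}{2(n-s)}\,\nu=\frac{3d-2}{2(n-s)}\,\nu .\qedhere
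\]
\end{proof}

\section{Exponential sums at every prime and the strong monodromy conjecture}

\begin{proof}[Proof of Theorem D]
(1) Compute $\mathcal Z_\chi(f,\Phi,z)$ on a log-resolution of level at least $\sigma$, as in \cite{Ig} or \cite[Theorem 1.3.2]{Den}. It is a finite sum of monomial integrals. Each of them has at most $n$ denominators, of the form $1-q_L^{-\nu_i-N_iz}$ or $1-q_L^{-1-z}$. The last one comes from $\widetilde Z$. It occurs at most once, because $\widetilde Z$ is smooth, and only for trivial $\chi$.

So $(1-q_L^{-1-z})\mathcal Z_{\rm triv}$ and all $\mathcal Z_\chi$ with $\chi$ non-trivial are holomorphic for $\Re z>-\sigma$, and their poles have order at most $n$. Since $-1$ is a root of the Bernstein--Sato polynomial of $f$, the assertions on poles follow.

The polynomial $f$ has finitely many critical values, and $f-c$ has the same $d$ and $s$ as $f$. After decomposing $\Phi$ and subtracting constants from $f$, we may assume that $f$ vanishes at all its critical points in the support of $\Phi$. For large $m$, Igusa's expansion \cite[Corollary 1.4.5]{Den} writes $E_f(\Phi,\psi)$ as a finite sum of terms of size $O(m^{j}q_L^{m\Re z})$. Here $z$ is a pole of one of the functions above and $j<n$. This gives the estimate for large $m$, and the remaining $m$ are absorbed in the constant.

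(2) Regard $\widetilde Z$ as one more divisor $E_0$, with $\nu_0=N_0=1$. The change of variables formula \cite{DL} gives
\[
\mathcal Z_{\rm mot}(f,T)=\LL^{-n}\sum_I[E_I^\circ]\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}},
\]
where $E_I^\circ$ is the set of points lying on exactly the $E_i$ with $i\in I$. The factors with $N_i=0$ belong to $\widehat{\mathcal M}_\F$. All other factors with $i\ne0$ have $\nu_i/N_i\ge\sigma$.
\end{proof}

By Theorem C, part (2) also holds for every $f$ with $\sigma=\lct((f)+J_f^2)$. This is the motivic counterpart of the results on $p$-adic poles in \cite{CKM,Ng}.

\end{document}
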